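# Secret-Key and Secrecy Capacities of Vector Gaussian Two-Way Channels with a Public Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two users transmit simultaneously over a vector Gaussian channel. An eavesdropper observes a noisy mixture of their signals, and this mixture is available to the users as well. The dependence-balance bound on their secret-key rate is maximized by correlated inputs. The users can sustain such inputs if each channel use returns at least the correlation that it consumed. This condition fails for some inputs, but we show that it always holds at an input that maximizes the bound. The secret-key capacity is thereby determined for all channel matrices, nonsingular noise covariances and powers. When all three parties receive the same signal, the secrecy capacity region without public discussion is also determined. For the scalar wiretap channel with a full-duplex receiver, where the users do not see the eavesdropper's signal, the secrecy capacity is found up to a term that vanishes at high power.

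## I. Introduction

A memoryless two-way channel with a public output is a transition law $p(y_1,y_2,z|x_1,x_2)$. User $k$, $k=1,2$, sends $X_k$ and observes $(Y_k,Z)$. An eavesdropper observes $Z$ and all messages that the users exchange over a noiseless public channel. The users wish to agree on a secret key.

When user 1 only sends and user 2 only receives, the key capacity is $\max I(X_1;Y_2|Z)$ [2]. When both send, the channel is a multiaccess model in the sense of Csiszár and Narayan [3], and its key capacity $C_K$ is open in general. The known bounds are

$$
\sup_{X_1\perp X_2|Q} I(X_1Y_1;X_2Y_2|ZQ)\le C_K\le \sup\big[I(X_1Y_1;X_2Y_2|ZQ)-I(X_1;X_2|Q)\big]. \tag{1}
$$

The upper bound allows dependent inputs. It is a dependence-balance bound of the Hekstra–Willems type [4], and it was recently generalized by Gohari and Kramer [5]. Tyagi and Watanabe [6] showed, for a related model, that adaptive inputs can outperform independent ones.

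Without the public channel, the task of sending secret messages defines the two-way wiretap channel of Tekin and Yener [7]. Lai, El Gamal and Poor [8] found its capacity for modulo-additive channels with a full-duplex receiver. For Gaussian channels, inner bounds appear in [7], [9], [10] and outer bounds in [11]. For an untrusted relay with unlimited power, He and Yener [11] showed that cooperative jamming is within half a bit of capacity. To our knowledge, no exact capacity is known for a Gaussian channel in which both signals mix at the eavesdropper.

The vector Gaussian channel is

$$
\begin{bmatrix} y_1\\ y_2\\ z\end{bmatrix}=H_1x_1+H_2x_2+w,\qquad w=\begin{bmatrix} w_1\\ w_2\\ w_0\end{bmatrix}. \tag{2}
$$

The matrices $H_k$ are arbitrary. The noise is i.i.d. over time and Gaussian, with any nonsingular covariance. For example, $z$ may be the signal received and forwarded by an untrusted relay. Each user has private randomness, may adapt its input to all that it has seen, and has expected average power at most $P_k$.

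A key rate $R$ is achievable if, for every $\epsilon>0$, there are protocols of arbitrarily large length $m$ whose keys $K_1,K_2\in\mathcal K$ satisfy

$$
\log|\mathcal K|\ge m(R-\epsilon),\qquad \Pr(K_1\ne K_2)\le\epsilon,\qquad \log|\mathcal K|-H(K_1|E)\le m\epsilon ,
$$

where $E$ is everything the eavesdropper sees. In the secrecy problem there is no public channel. The users exchange independent uniform messages of rates $R_1,R_2$, with error probability at most $\epsilon$ and total leakage at most $m\epsilon$.

Three difficulties stand between the two sides of (1):

1. The upper bound charges only $I(x_1;x_2)$ for correlated inputs. Synthesizing such inputs from key bits costs Wyner's common information [12], which is larger.
2. The users could instead reuse the correlation left by the previous channel use. But local processing cannot increase canonical correlations, and the leftover ones may be too small even when the bracket in (1) is positive (Example 2).
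3. Reusing correlation calls for public messages, which the secrecy problem forbids.

Shang and Poor [1] met a similar situation in vector Gaussian interference channels. They observed that an ordering of the receivers, traditionally required for all inputs, is needed only at the optimal input, where it can be tested through the optimality conditions. We apply this idea to the second difficulty.

For a Gaussian input $x=(x_1,x_2)$, let $\rho_1\ge\rho_2\ge\cdots$ be the canonical correlations of $x_1$ and $x_2$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be those of $(x_1,y_1)$ and $(x_2,y_2)$ given $z$. Both lists are padded with zeros.

**Definition 1.** A Gaussian input is *renewable* if $\rho_1<1$ and $\sigma_i\ge\rho_i$ for all $i$.

We show that a renewable input achieves its value in the upper bound, and that some maximizing input is always renewable. Recycling a correlated state has precedents in Ozarow's feedback code [13] and in the entangling capacity of quantum gates [14].

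Section II determines the capacities of vector channels. Section III evaluates them for scalar channels, and Section IV treats an eavesdropper whose signal is hidden from the users. Section V gives examples and Section VI concludes.

We use the following notation:

- Logarithms are natural, and $v^t=(v_1,\dots,v_t)$.
- $A\succeq B$ means that $A-B$ is positive semidefinite.
- $\Sigma=\mathrm{Cov}(x)$ has diagonal blocks $\Sigma_{11}$ and $\Sigma_{22}$.

## II. MIMO Channels

For an input $x$ with finite second moments, define

$$
F(x)=h(y_1,z|x_1)+h(y_2,z|x_2)-h(z)-h(w). \tag{3}
$$

We write $F(\Sigma)$ when $x\sim\mathcal N(0,\Sigma)$. For $q$ independent of the noise, $F(x|q)$ is the average of $F$ over the conditional laws of $x$ given $q$.

Let $(A,B)$ be independent of $w$ with $I(A;B)<\infty$. If $x_1$ is a function of $A$ and $x_2$ is a function of $B$, then

$$
I(A,y_1;B,y_2|z)-I(A;B)=h(y_1,z|A)+h(y_2,z|B)-h(z)-h(w). \tag{4}
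$$

This follows from the chain rule by adding the two identities

$$
\begin{aligned}
I(A;B|z)-I(A;B)&=h(z|A)+h(z|B)-h(z)-h(w_0),\\
I(A;y_2|B,z)+I(y_1;B|A,z)+I(y_1;y_2|A,B,z)&=h(y_2|B,z)+h(y_1|A,z)-h(w_1,w_2|w_0).
\end{aligned}
$$

In particular, $F$ is the bracket in (1).

### A. Inner bounds

For a Gaussian input, let $a$ and $b$ be the residuals of $(x_1,y_1)$ and $(x_2,y_2)$ after subtracting their conditional means given $z$. User 1 knows $a$, user 2 knows $b$, and $(a,b)$ is independent of $z$. The first lemma splits their dependence into a part that becomes key and a part that restores the input.

**Lemma 1.** Let $x$ be renewable and $\epsilon>0$. There is a vector $u=La+e$, with $e$ independent standard Gaussian, such that $I(u;b)\ge F(x)-\epsilon$. Moreover, for some matrices $T_k$ and independent Gaussian vectors $f_k$, the pair

$$
x_1^+=T_1(a-\mathbb E[a|u])+f_1,\qquad x_2^+=T_2(b-\mathbb E[b|u])+f_2 \tag{5}
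$$

has the same law as $x$.

*Proof:* By (4), $I(a;b)=F(x)+I(x_1;x_2)<\infty$. In canonical coordinates, $(a,b)$ consists of independent unit-variance pairs $(a_i,b_i)$ with correlations $\sigma_i<1$, together with uncorrelated coordinates.

Put $u_i=\sqrt{\gamma_i}\,a_i+e_i$. Given $u$, the squared correlation of the $i$th pair is

$$
\frac{\sigma_i^2}{1+\gamma_i(1-\sigma_i^2)} .
$$

When $\rho_i>0$, choose $\gamma_i\ge0$ to make this equal to $\rho_i^2$. This is possible since $\sigma_i\ge\rho_i$. Choose the other $\gamma_i$ so large that $I(a;b|u)\le I(x_1;x_2)+\epsilon$. Since $u-a-b$ is a Markov chain,

$$
I(u;b)=I(a;b)-I(a;b|u)\ge F(x)-\epsilon .
$$

The normalized residual pairs with $\rho_i>0$ now have the law of the correlated canonical pairs of $x$. The vectors $f_k$ supply its remaining coordinates. ∎

**Lemma 2.** If $x$ is renewable and meets the power constraints, then $C_K\ge F(x)$.

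The proof is in Appendix A. The next lemma is used to remove the public channel, and it is proved in Appendix B. It does not require the users to observe $z$.

**Lemma 3.** Let $\theta,\phi,v_0$ be jointly Gaussian and independent of the noise. Suppose that $\theta$ and $\phi$ are independent given $v_0$, and that $c=I(v_0;\theta,\phi)<\infty$. Let $v_1,\dots,v_N$ be linear functions of $\theta$. At each time $t\le N$, suppose that:

- the input of user 1 is linear in $\theta$ and its past outputs;
- the input of user 2 is linear in $\phi$, $v^{t-1}$ and its past outputs;
- both inputs meet their power constraints.

Let $o_t$ consist of $\phi$ and the first $t$ outputs of user 2. Then, without public discussion, user 1 can send secret messages at the rate

$$
\frac1N\Big[\sum_{t=1}^N I(v_t;o_t|v^{t-1})-I(v^N;z^N)-c\Big]. \tag{6}
$$

We say that the channel has a *common output* if $y_1$ and $y_2$ are absent.

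**Lemma 4.** On a channel with a common output, let $x$ be renewable and meet the power constraints. Then the secrecy rate pairs $(F(x),0)$ and $(0,F(x))$ are achievable.

*Proof:* Renewability is symmetric in the users, so we treat the first pair. Start with an input distributed as $x$. Apply (5) after each channel use, with new independent noises, and denote the variables at time $t$ by $a_t,b_t,u_t$. Let $\theta$ consist of the first input of user 1 and all the noises $e$ and $f_1$. Let $\phi$ consist of the first input of user 2 and all the noises $f_2$.

Since $\rho_1<1$, the matrix $\Sigma$ is nonsingular once each $x_k$ is restricted to its support. Hence the first input can be written as

$$
x=v_0+w',\qquad w'\sim\mathcal N(0,\lambda_{\min}(\Sigma)I), \tag{7}
$$

with $w'$ independent of $v_0$. This $v_0$ satisfies Lemma 3, with $c$ independent of $N$.

By induction, the input at time $t$ has the law of $x$ and is independent of $(z^{t-1},u^{t-1})$. The input of user 1 is a linear function of $\theta$ plus a linear function of $z^{t-1}$. Therefore

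$$
u_t=v_t+(\text{a linear function of }z^t),
$$

where $v_t$ is linear in $\theta$ alone. So $(z^t,u^t)$ and $(z^t,v^t)$ determine each other, and the inputs have the form required by Lemma 3.

The outputs after time $t$ are independent of $(z^t,v^t)$, so $I(v^N;z^N)=\sum_t I(v_t;z^t|v^{t-1})$. With $o_t=(\phi,z^t)$,

$$
\begin{aligned}
I(v_t;o_t|v^{t-1})-I(v_t;z^t|v^{t-1})&=I(u_t;\phi|u^{t-1},z^t)\\
&\ge I(u_t;b_t|u^{t-1},z^t)=I(u;b).
\end{aligned}
$$

The inequality holds because $b_t$ is a function of $(\phi,u^{t-1},z^t)$. The last equality holds because $(u_t,b_t)$ is independent of $(u^{t-1},z^t)$. Thus (6) is at least $F(x)-\epsilon-c/N$. ∎

### B. Outer bound

Let $V=\sup F(x|q)$ over all $(q,x)$ with $\mathbb E\|x_k\|^2\le P_k$. The next lemma is the upper bound in (1); we include its short proof.

**Lemma 5.** $C_K\le V$.

*Proof:* At any stage, let $A$ and $B$ be the private randomness and private outputs of the two users, and let $E$ be the public data. Initially $I(A;B|E)=0$.

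A public message is a function of $(A,E)$ or of $(B,E)$, so it cannot increase $I(A;B|E)$. By (4), a channel use increases this quantity by at most $F(x|E)$. Taking $q$ to be a uniform time index together with the public data before that time gives $I(A;B|E)\le mV$ at the end. By Fano's inequality,

$$
H(K_1|E)\le I(K_1;K_2|E)+\epsilon\log|\mathcal K|+\log2\le mV+\epsilon\log|\mathcal K|+\log 2 .
$$

The claim follows as $m\to\infty$ and $\epsilon\to0$. ∎

We evaluate $V$ by the doubling method of Geng and Nair [15]. Sula, Gastpar and Kramer [16] applied that method to dependence balance on the scalar multiple-access channel.

**Lemma 6.** $V=\max\{F(\Sigma):\Sigma\succeq0,\ \mathrm{tr}\,\Sigma_{kk}\le P_k\}$. Some maximizer uses full power at both users.

*Proof:* We first record three properties of $F$.

(i) $F$ is translation invariant, and $|F(x)|\le\kappa\,(1+\log(1+\mathbb E\|x\|^2))$ for a constant $\kappa$. Indeed, each entropy in (3) lies between that of the noise and the Gaussian maximum.

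(ii) $F$ is upper semicontinuous under weak convergence with bounded second moments. To see this, note that $h(z)=h(w_0)+I(x;z)$ is lower semicontinuous. It is also upper semicontinuous, because $h(z)=\text{const}+\mathbb E\|z\|-D(P_z\|Q)$ for the density $Q\propto e^{-\|z\|}$. In the same way $h(y_k,z)$ is continuous. Hence $h(y_k,z|x_k)=h(y_k,z)-I(x_k;y_k,z)$ is upper semicontinuous.

(iii) Let $F_2$ be the functional (3) for two channel uses. It is additive for independent inputs. It is also invariant under $(x,x')\mapsto(x+x',x-x')/\sqrt2$, because the noise law is. For any joint law,

$$
F_2(x,x')\le F(x)+F(x'|z).
$$

This follows from $h(z,z')=h(z)+h(z'|z)$ and

$$
h(y_k,z,y_k',z'|x_k,x_k')\le h(y_k,z|x_k)+h(y_k',z'|x_k',z).
$$

Next we show that $V$ is attained. By Carathéodory's theorem, $q$ needs at most four values. Take a maximizing sequence along which their probabilities converge. By (i), a value whose probability tends to zero contributes nothing in the limit. The other conditional laws have bounded second moments, so they converge along a subsequence. By (ii) and Fatou's lemma, the limit $(q,x)$ is a feasible maximizer. We may assume $\mathbb E[x|q]=0$.

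Let $(q',x')$ be an independent copy, and put $x^\pm=(x\pm x')/\sqrt2$. Both inputs are feasible. By (iii),

$$
2V\le F(x^+|q,q')+F(x^-|q,q',z^+)\le F(x^+|q,q')+V .
$$

So $x^+$ given $(q,q')$ is again a maximizer. By iteration, so is the normalized sum of $2^j$ independent copies of $x$, given their labels.

For almost every label sequence, the law of large numbers and the central limit theorem show that the conditional law of this sum tends to $\mathcal N(0,\Sigma)$, where $\Sigma=\mathrm{Cov}(x)$. The conditional second moments are uniformly bounded. Properties (i) and (ii) and the reverse Fatou lemma give $V\le F(\Sigma)$.

Finally, write

$$
F=h(y_2,z|x_2)+h(y_1|z,x_1)-I(x_1;z)-h(w).
$$

Add an independent Gaussian vector to $x_2$. This increases $\mathrm{Cov}(x_1|x_2)$ and $\mathrm{Cov}(x_2|x_1)$, so the first two terms do not decrease. It also cannot increase $I(x_1;z)$. The same holds with the users exchanged, so full power is optimal. ∎

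### C. Secret-key capacity and secrecy capacity region

The two bounds are joined by the optimality condition of the outer bound.

**Lemma 7.** The maximum in Lemma 6 is attained by a renewable input.

*Proof:* Take a maximizer $\Sigma$ of least rank, and restrict each $x_k$ to its support. Let $u$ be a linear function of $x_1$, possibly with independent Gaussian noise added. The covariance $\Sigma_u=\mathrm{Cov}(x|u)\preceq\Sigma$ is feasible. From (3),

$$
0\le F(\Sigma)-F(\Sigma_u)=I(u;y_2,z|x_2)-I(u;z). \tag{8}
$$

Suppose $\rho_1=1$. Then some nonconstant linear function $u$ of $x_1$ is also a function of $x_2$. The first mutual information in (8) vanishes, so $\Sigma_u$ is a maximizer of smaller rank. This contradiction shows that $\rho_1<1$.

Now define

$$
S=\mathrm{Cov}(x_1),\quad S'=\mathrm{Cov}(x_1|z),\quad \Gamma=\mathrm{Cov}(x_1|x_2),\quad \Gamma'=\mathrm{Cov}(x_1|x_2,y_2,z).
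$$

Take $u=\sqrt\gamma\,\xi^Tx_1+e$ in (8), with $e$ standard normal, and let $\gamma\to0$. The two mutual informations equal $\frac\gamma2\xi^T(\Gamma-\Gamma')\xi+o(\gamma)$ and $\frac\gamma2\xi^T(S-S')\xi+o(\gamma)$. Since $\xi$ is arbitrary,

$$
S'-\Gamma'\succeq S-\Gamma . \tag{9}
$$

Also $0\prec S'\preceq S$. Hence, for all $\xi\ne0$,

$$
\frac{\xi^T(S'-\Gamma')\xi}{\xi^TS'\xi}\ \ge\ \frac{\xi^T(S-\Gamma)\xi}{\xi^TS\xi}.
$$

The Courant–Fischer values of the right side are the $\rho_i^2$. Those of the left side are the squared canonical correlations of $x_1$ and $(x_2,y_2)$ given $z$. Adjoining $y_1$ to $x_1$ can only increase these, so $\sigma_i\ge\rho_i$. ∎

**Theorem 1.** The secret-key capacity of every channel (2) is

$$
C_K=\max_{\Sigma\succeq0,\ \mathrm{tr}\,\Sigma_{kk}\le P_k}F(\Sigma). \tag{10}
$$

*Proof:* Lemmas 5 and 6 give the converse. Lemmas 7 and 2 give achievability. ∎

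**Theorem 2.** For a channel with a common output and no public discussion, the secrecy capacity region is

$$
\{(R_1,R_2): R_1\ge0,\ R_2\ge0,\ R_1+R_2\le C_K\},
$$

with $C_K$ given by (10).

*Proof:* The pair of messages is a secret key, so $R_1+R_2\le C_K$. Lemmas 7 and 4 give the two corner points, and time sharing gives the rest. ∎

**Remark 1.** Inequality (8) says that user 2, given its own input, is less noisy than the eavesdropper for Gaussian functions of $x_1$. This is false for general inputs; it typically fails when $x_1=x_2$. As in [1], the ordering is needed only at the optimal input. In [1] it has to be checked for each channel. Here it is automatic, since reducing the covariance always preserves the power constraints.

**Remark 2.** The proof uses only that the feasible set is compact, convex and closed under reducing $\Sigma$, apart from the full-power statement. It therefore also covers per-antenna and total power constraints.

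## III. Scalar Channels

Consider

$$
y_1=h_2x_2+w_1,\qquad y_2=h_1x_1+w_2,\qquad z=x_1+x_2+w_0,
$$

with independent unit-variance noises and $P_1,P_2>0$.

**Proposition 1.** The secret-key capacity is

$$
C_K=\max_{0\le\rho\le1}\frac12\log\frac{\prod_{k=1}^2\big(1+(1+h_k^2)P_k(1-\rho^2)\big)}{1+P_1+P_2-2\rho\sqrt{P_1P_2}}, \tag{11}
$$

and the maximum is never at $\rho=0$. If $h_1=h_2=0$ and $P_1=P_2=P$, the maximizer is

$$
\rho=\frac{1+P}{1+2P+\sqrt{1+P+P^2}} . \tag{12}
$$

In that case $C_K=P/4+o(P)$ as $P\to0$, and $C_K=\frac12\log\frac{16P}{27}+o(1)$ as $P\to\infty$.

*Proof:* Evaluate (3) at full power with correlation coefficient $-\rho$. Negative $\rho$ only enlarges the denominator, and the derivative at $\rho=0$ is positive.

In the symmetric case the derivative has the sign of $3P\rho^2-(4P+2)\rho+1+P$. Its only root in $[0,1]$ is (12). This root tends to $1/2$ as $P\to0$ and to $1/3$ as $P\to\infty$, which gives the two expansions. ∎

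By Theorem 2, formula (11) with $h_1=h_2=0$ is also the secrecy sum capacity of the common-output channel $z=x_1+x_2+w_0$.

## IV. Wiretap Channels with a Full-Duplex Receiver

We now hide $z$ from the users. User 1 receives nothing. User 2 receives and transmits at the same time, and its own signal is cancelled at its receiver:

$$
y=x_1+w_2,\qquad z=x_1+x_2+w_0 .
$$

The noises are independent, with variances $1$ and $\nu>0$. Let $C_S$ be the secrecy capacity from user 1 to user 2. Cooperative jamming with independent Gaussian noise [7] achieves

$$
\frac12\log\frac{(1+P_1)(\nu+P_2)}{\nu+P_1+P_2}. \tag{13}
$$

**Proposition 2.** For $0<\rho<1$, put $\ell^2=\rho^2/(\rho^2+P_1(1-\rho^2))$. Then

$$
C_S\ge\frac12\log\frac{\big(1+P_1(1-\rho^2)\big)\big(\nu+P_2(1-\rho^2)(1-\ell^2)\big)}{\nu+P_1+P_2-2\rho\sqrt{P_1P_2}} . \tag{14}
$$

For every $\tau\ge\nu$, even if public discussion is allowed,

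$$
C_S\le\max_{0\le\rho\le1}\frac12\log\frac{\big(1+(1+\tau^{-1})P_1(1-\rho^2)\big)\big(\tau+P_2(1-\rho^2)\big)}{\tau+P_1+P_2-2\rho\sqrt{P_1P_2}} . \tag{15}
$$

*Proof:* For (15), add independent noise of variance $\tau-\nu$ to $z$, and reveal the result to both users. Every code remains reliable and secret. Lemmas 5 and 6 then apply.

For (14), let $\theta=(\alpha_1,g_1,\dots,g_N)$ be standard Gaussian, and define

$$
v_t=\sqrt{1-\ell^2}\,\alpha_t+\ell g_t,\qquad \alpha_{t+1}=\frac{\alpha_t-\sqrt{1-\ell^2}\,v_t}{\ell}.
$$

Then $\alpha_t$ is standard normal and independent of $v^{t-1}$.

Put $J=\rho^2/(1-\rho^2)$, so that $\ell^2=J/(J+P_1)$. User 2 holds $s_t=\alpha_t+\eta_t$, where $\eta_t\sim\mathcal N(0,1/J)$ is independent of $\theta$. We take $\phi=s_1$ and obtain $v_0$ as in (7). The inputs at time $t$ are

$$
x_{1t}=\sqrt{P_1}\,\alpha_t,\qquad x_{2t}=-\rho\sqrt{P_2}\,s_t .
$$

They have powers $P_1$ and $P_2$ and correlation coefficient $-\rho$. User 2 updates its state by

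$$
s_t'=\frac{Js_t+\sqrt{P_1}\,y_t}{J+P_1},\qquad s_{t+1}=\frac{s_t'-\sqrt{1-\ell^2}\,v_t}{\ell}.
$$

Substitution gives $\eta_{t+1}=\ell\eta_t+\sqrt{(1-\ell^2)/J}\,w_{2t}$, so the law of $\eta_t$ is preserved.

The statistic $s_t'$ is $\alpha_t$ plus independent noise of variance $1/(J+P_1)$. The pair $(v_t,s_t')$ is independent of $v^{t-1}$. Hence

$$
I(v_t;o_t|v^{t-1})\ge I(v_t;s_t')=\tfrac12\log\big(1+P_1(1-\rho^2)\big).
$$

Next, $I(v^N;z^N)\le h(z^N)-h(z^N|\theta)$. The variance of $z_t$ is the denominator in (14). Given $(\theta,z^{t-1},\eta^{t-1})$, the variance of $z_t$ is at least

$$
\nu+\rho^2P_2(1-\ell^2)/J=\nu+P_2(1-\rho^2)(1-\ell^2).
$$

Lemma 3 with $N\to\infty$ gives (14). ∎

As $\rho\to0$, the right side of (14) tends to (13) with positive slope. Adaptive jamming therefore improves on (13) at all positive powers.

**Proposition 3.** Let $P_1=P$ and $P_2=\beta P$, with $\beta>0$ and $\nu$ fixed. As $P\to\infty$, with or without public discussion,

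$$
C_S=\frac12\log\big(2\rho(1-\rho^2)\sqrt\beta\,P\big)+o(1),\qquad \rho=\frac{1+\beta-\sqrt{1-\beta+\beta^2}}{3\sqrt\beta}. \tag{16}
$$

*Proof:* Let

$$
G(\rho)=\frac{\beta(1-\rho^2)^2}{1+\beta-2\rho\sqrt\beta}.
$$

For fixed $\rho$, the right side of (14) is $\frac12\log(PG(\rho))+o(1)$.

In (15) take $\tau=\nu+\sqrt P$, and divide the fraction by $P$. The result converges to $G$ uniformly on $[0,1-\delta]$, for each $\delta>0$. On $[1-\delta,1]$ it is at most $2\delta+o(1)$, because $\beta(1-\rho^2)\le1+\beta-2\rho\sqrt\beta$. Hence both bounds equal $\frac12\log(P\max G)+o(1)$.

The stationarity condition for $G$ is $\sqrt\beta(1+3\rho^2)=2\rho(1+\beta)$. Its only root in $(0,1)$ is the one in (16), and there $G=2\rho(1-\rho^2)\sqrt\beta$. ∎

For equal powers, $C_S=\frac12\log(16P/27)+o(1)$, whereas (13) is $\frac12\log(P/2)+o(1)$.

## V. Numerical Examples

**Example 1.** Consider $z=x_1+x_2+w_0$ with a common output and $P_1=P_2=5/3$. By (12), the optimal input has correlation $-2/5$. Given $z$, the correlation is $-3/4$, so the input is renewable. The key capacity and the secrecy sum capacity both equal $\frac12\log\frac{48}{25}\approx0.326$ nats. Independent Gaussian inputs give $\frac12\log\frac{64}{39}\approx0.248$ nats.

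**Example 2.** Take two parallel copies of this channel. Use the input of Example 1 on the first. On the second, use powers $2/3$ and correlation $+1/2$, which makes the inputs independent given the output. Then $F=\log(6/5)>0$. However, $(\rho_1,\rho_2)=(1/2,2/5)$ and $(\sigma_1,\sigma_2)=(3/4,0)$. A positive value of $F$ thus does not imply renewability, and Lemma 7 needs optimality.

**Example 3.** In Section IV let $\nu=1$ and $P_1=P_2=100$. Cooperative jamming achieves about $1.963$ nats. Bound (14) with $\rho=1/3$ and bound (15) with $\tau=10$ give $2.047<C_S<2.112$ nats.

## VI. Conclusion

We have determined the secret-key capacity of every vector Gaussian two-way channel with a public output, and the secrecy capacity region when the output is common to all parties. The dependence-balance bound is achievable because its own optimality condition forces the channel to return the correlation that the inputs need.

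When the eavesdropper's signal is hidden from the users, we have treated only the scalar channel with a full-duplex receiver, and the result is exact only as the power grows. That model at finite power remains open, as does key agreement among three or more transmitting users.

## Appendix

In both proofs the users run $N$ rounds of $n$ channel uses. A user whose inputs in a round would have energy above $n(P_k+\epsilon)$ sends zeros instead. This event has vanishing probability and is counted as an error. The excess power $\epsilon$ is removed by keeping silent for a small fraction of the time.

### A. Proof of Lemma 2

We use the soft-covering lemma [12], [17]. Suppose that $e^{nR}$ codewords are drawn i.i.d. from $p_u^n$, with $R>I(u;a)$, and that a uniformly chosen one is sent through the memoryless channel $p_{a|u}$. Then the expected total variation distance between the output law and $p_a^n$ tends to zero. The encoder below is the likelihood encoder of [18]. Key extraction by quantizing and binning Gaussian sources appears in [19].

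*One round.* Assume $F(x)>0$, and take $u$ from Lemma 1. Suppose that the inputs of the round are i.i.d. copies of $x$, independent of all earlier keys and public data.

Draw codewords $u^n(k,j)$. The index $k$ has rate $I(u;b)-\epsilon$, and the pair $(k,j)$ has rate $I(u;a)+\epsilon$. Let $Q$ be the law in which $(k,j)$ is uniform and $(a^n,b^n)$ is generated from $u^n(k,j)$ through $p_{ab|u}$.

User 1 draws $(k,j)$ from $Q(k,j|a^n)$ and publishes $j$. User 2 decodes $k$ from $(j,b^n)$. Both then apply (5) with $u^n(k,j)$.

Since $u-a-b$ is a Markov chain, the actual law and $Q$ differ only in the marginal of $a^n$. By soft covering, their expected distance tends to zero. Under $Q$, the decoding error tends to zero by the random coding theorem. Fix a codebook for which both quantities are small.

Under $Q$, the residuals in (5) are exactly i.i.d. Gaussian and independent of $(k,j)$. The triple $(a^n,b^n,(k,j))$ is also independent of $z^n$. So, up to a vanishing total variation distance, the round produces a uniform shared key and new i.i.d. inputs. The key, the new inputs and the public data are mutually independent.

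*Initialization.* Take $v_0$ as in (7), and let $c=I(v_0;x)$. User 1 publishes a uniform index $j_0$ into a codebook for $v_0$ of rate $c+1$. Each user adds its own part of $w'$ to the codeword. By soft covering, the first inputs are close in total variation to i.i.d. copies of $x$.

*All rounds.* The distances add over the $N$ rounds. Let $K$ be the concatenated key, and let $E_0$ be the public data other than $j_0$. For fixed $N$, the keys agree with probability tending to one, and $H(K|E_0)\ge\log|\mathcal K|-o(n)$.

Revealing $j_0$ lowers this entropy by at most $n(c+1)$, which is $(c+1)/N$ per channel use. The key rate is at least $F(x)-2\epsilon$. Let $n\to\infty$, then $N\to\infty$ and $\epsilon\to0$. ∎

### B. Proof of Lemma 3

Draw a sequence $v_0^n$, known to all parties. On top of it, draw a superposition codebook with layers $v_t^n(i_1,\dots,i_t)$. The index $i_t$ has rate

$$
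r_t=\big[I(v_t;o_t|v_0,v^{t-1})-\epsilon\big]^+ .
$$

Let $M=(i_1,\dots,i_N)$ be uniform. User 1 draws $\theta^n$ from its conditional law given the selected codewords and $v_0^n$. User 2 draws $\phi^n$ given $v_0^n$. They run the linear scheme in each of the $n$ coordinates. After round $t$, user 2 decodes $i_t$ by joint typicality, and uses its estimate in the later rounds.

Consider first an ideal system, in which user 2 transmits using the true indices and no input is replaced by zeros. Averaged over codebooks, the $n$ coordinates are i.i.d. with the law of the linear scheme. Given $v_0^n$ and the true earlier layers, the wrong codewords of layer $t$ are independent of $o_t^n$. So all indices are decoded correctly with probability $1-o(1)$.

In the ideal system, the channel from the codewords to the eavesdropper's observation $Z'$ is memoryless across coordinates. With $\mathcal C$ denoting the codebook,

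$$
I(M;Z'|\mathcal C)\le n\,I(v^N;z^N|v_0).
$$

The actual system can be coupled with the ideal one so that they agree outside an event of probability $\delta_n\to0$. Its observation $Z$ therefore satisfies

$$
I(M;Z|\mathcal C)\le I(M;Z'|\mathcal C)+\log2+\delta_n\,n\sum_t r_t .
$$

By Fano's inequality, for some codebook the decoded index $\hat M$ satisfies

$$
I(M;\hat M)-I(M;Z)\ge n\Big[\sum_t I(v_t;o_t|v_0,v^{t-1})-I(v^N;z^N|v_0)-N\epsilon\Big]-o(n).
$$

Removing the conditioning on $v_0$ costs at most

$$
\sum_t I(v_0;v_t|v^{t-1})+I(v_0;z^N|v^N)=I(v_0;v^N,z^N)\le c .
$$

Independent repetitions of this block form a memoryless wiretap channel $M\to(\hat M,Z)$ with a finite input alphabet. On such a channel, the secrecy rate $I(M;\hat M)-I(M;Z)$ is achievable [20]. The power constraints hold for every value of $M$. Dividing by $nN$ gives (6). ∎
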